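\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{questintro}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\edim}{edim}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
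\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EMP}{\textbf}

\begin{document}
\title[Definable coaisles beyond weak dimension one]{Definable coaisles and the Telescope Conjecture beyond weak global dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazzoni and Hrbek proved that a commutative ring $R$ of weak global dimension at most one satisfies the Telescope Conjecture if and only if every t-structure in $\Der(R)$ with a definable coaisle is compactly generated. We extend this to every finite weak global dimension, and more generally to rings whose local rings have finite embedding dimension. For these rings, both properties hold exactly when $\pp R_\pp$ is finitely generated for every prime $\pp$. This last condition is sufficient over any commutative ring. We then show that the equivalence is false in general: there is a coherent local ring of Krull dimension zero whose derived category has only trivial smashing subcategories, but has a definable coaisle which is not compactly generated.
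\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}
Let $R$ be a commutative ring and $\Der(R)$ its unbounded derived category. The \emph{Telescope Conjecture} (TC) for $R$ asserts that each smashing subcategory of $\Der(R)$ is generated by compact objects. It holds for noetherian rings by Neeman \cite{Ne} and fails for some valuation domains by Keller \cite{Ke}. By Krause \cite{Kr}, smashing subcategories are the aisles of those stable t-structures whose coaisle is definable. Dropping stability gives a stronger assertion, which was considered in \cite{BH} and is called the \emph{Semistable Telescope Conjecture} (STC) in \cite{HHZ}: every t-structure in $\Der(R)$ with a definable coaisle is compactly generated. These t-structures are the same as the homotopically smashing ones \cite[Remark 8.9]{SS}. When (STC) holds, they are classified by the Thomason filtrations of $\Spec(R)$ \cite{H1}.

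Our starting point is the following result. The equivalence of (i) and (iii) is due to Bazzoni and \v{S}\v{t}ov\'{i}\v{c}ek, and condition (ii) was added by Bazzoni and Hrbek.

\begin{thmintro}[{\cite[Theorem 7.2]{BS}, \cite[Theorem 8.8]{BH}}]\label{T:A}
For a commutative ring $R$ of weak global dimension at most one, the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ satisfies \textup{(TC)},
\item[(ii)] $R$ satisfies \textup{(STC)},
\item[(iii)] none of the ideals $\pp R_\pp$, $\pp\in\Spec(R)$, is non-zero and idempotent.
\end{enumerate}
\end{thmintro}

Hrbek and Nakamura \cite{HN} proved (STC) for noetherian rings, and perfect rings are covered by \cite{HSa}. Hrbek, Hu and Zhu \cite{HHZ} showed that both conjectures can be checked at maximal ideals, so that they hold for locally noetherian rings. Hrbek \cite{H2} proved that (TC) holds if and only if each residue field $\kappa(\pp)$ generates $\Der(R_\pp)$ as a definable $\otimes$-ideal. He deduced a necessary condition and a different sufficient condition in terms of adic separation. As far as we know, these results leave the following open.

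\begin{questintro}
For which weak global dimensions are (TC) and (STC) equivalent, and what replaces condition (iii)? Are they equivalent for all commutative rings?
\end{questintro}

We answer all parts of this question. The \emph{embedding dimension} of a local ring $(R,\mm,k)$ is $\edim R=\dim_k\mm/\mm^2$.

\begin{thmintro}[Theorems \ref{T:fg} and \ref{T:main}]\label{T:B}
Let $R$ be a commutative ring such that $\edim R_\pp<\infty$ for all $\pp\in\Spec(R)$. This holds whenever $R$, or just each $R_\pp$, has finite weak global dimension. The following are equivalent:
\begin{enumerate}
\item[(i)] $R$ satisfies \textup{(TC)},
\item[(ii)] $R$ satisfies \textup{(STC)},
\item[(iii)] $\pp R_\pp$ is a finitely generated ideal of $R_\pp$ for every $\pp\in\Spec(R)$,
\item[(iv)] every Happel--Reiten--Smal\o{} t-structure in $\Der(R)$ with a definable coaisle is compactly generated.
\end{enumerate}
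Condition \textup{(iii)} implies the other three over any commutative ring.
\end{thmintro}

The maximal ideal of a valuation domain is principal or idempotent, so Theorem~\ref{T:B} contains Theorem~\ref{T:A}. It also contains the noetherian and locally noetherian cases quoted above. The proof of Theorem~\ref{T:A} uses the K\"unneth formula and a classification of definable coaisles over valuation domains, and neither is available here. For some non-noetherian rings, (TC) can also be deduced from stratification, see \cite{ST}. But (iii) holds for all von Neumann regular rings, whose derived categories need not even be generated by the residue fields \cite{St}. We use instead a criterion for compact generation valid over every commutative ring (Theorem~\ref{T:crit}), which is a non-stable counterpart of \cite[Theorem A]{H2}.

In infinite weak global dimension the equivalence fails, even for coherent rings.

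\begin{thmintro}[Theorems \ref{T:ex1} and \ref{T:ex2}]\label{T:C}
Over every field $k$ there is a commutative local $k$-algebra $R$ of Krull dimension zero such that:
\begin{enumerate}
\item[(i)] the only smashing subcategories of $\Der(R)$ are $0$ and $\Der(R)$,
\item[(ii)] some Happel--Reiten--Smal\o{} t-structure in $\Der(R)$ has a definable coaisle and is not compactly generated.
\end{enumerate}
Thus $R$ satisfies \textup{(TC)} but not \textup{(STC)}. If $k$ has characteristic zero, then $R$ can be chosen coherent.
\end{thmintro}

Section~\ref{S:prelim} collects the closure properties of definable coaisles. The criterion for compact generation is proved in Section~\ref{S:crit}, and Theorem~\ref{T:B} in Section~\ref{S:finite}. Section~\ref{S:example} constructs the first ring of Theorem~\ref{T:C}, and Section~\ref{S:coherent} uses it to build the coherent one.

\subsection*{Conventions}
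Rings are commutative, complexes are indexed cohomologically, and $\NN=\{0,1,2,\dots\}$. An unadorned $\Hom$ is taken in $\Der(R)$. For a finitely generated ideal $I$, we write $K(I)$ for the Koszul complex on a finite set of generators, placed in degrees $\leq 0$. We put $X^+=\Hom_\ZZ(X,\mathbb{Q}/\ZZ)$.

\section{Definable coaisles and their closure properties}\label{S:prelim}
A subcategory $\cV$ of $\Der(R)$ is \EMP{definable} if there is a set $\Phi$ of maps between compact objects with
$$\cV=\{X\mid \Hom(f,X)=0\text{ for all }f\in\Phi\}.$$
It is a \EMP{definable coaisle} if it is also closed under extensions and $[-1]$. In that case $(\cU,\cV)$ is a t-structure with aisle $\cU=\{X\mid\Hom(X,\cV)=0\}$, by \cite[Proposition 4.5]{AMV}. Aisles are closed under extensions, $[1]$, summands and homotopy colimits \cite{SSV}.

We call $\cV$ \EMP{stable} if $\cV[1]\subseteq\cV$. We call it \EMP{compactly generated} if $\cV=\cS^{\perp_0}:=\{X\mid\Hom(\cS,X)=0\}$ for a set $\cS$ of compact objects. Thus (STC) says that all definable coaisles are compactly generated, and by \cite{Kr}, (TC) says that the stable ones are. We set
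$$\cV_n=\{M\in\Mod R\mid M[-n]\in\cV\},$$
so that $\cV_n\subseteq\cV_{n+1}$. The following facts are standard, compare \cite[\S 2]{H1} and \cite[\S 6]{BH}.

\begin{lem}\label{L:closure}
Let $\cV$ be a definable coaisle with aisle $\cU$.
\begin{enumerate}
\item[(i)] $\cV$ is closed under products, summands, direct limits of complexes and $X\mapsto X^{++}$. Hence it is closed under coproducts and localizations.
\item[(ii)] If $C\in\Der^{\leq0}$, then $C\otimes^{\mathbf L}_R\cU\subseteq\cU$ and $\RHom_R(C,\cV)\subseteq\cV$.
\item[(iii)] $\cV_n$ is closed under products, direct limits, pure submodules, extensions and kernels of epimorphisms.
\item[(iv)] A bounded below complex $X$ with $X^n\in\cV_n$ for all $n$ belongs to $\cV$.
\item[(v)] If $\Hom(\kappa(\pp)[-n],X)\neq0$ for some $X\in\cV$, then $\kappa(\pp)\in\cV_n$.
\end{enumerate}
\end{lem}
\begin{proof}
For compact $Q$, the functor $\Hom(Q,-)$ commutes with the operations in (i). It also sends shifts of pure monomorphisms of modules to monomorphisms. Together with closure under extensions and $[-1]$, this gives (i) and (iii). The first half of (ii) holds because $C$ is built from $R$ by suspensions, extensions and homotopy colimits, and the second half follows by adjunction.

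In (iv), the brutal truncations $\sigma^{\leq n}X$ lie in $\cV$, and $X$ is their homotopy limit. So $X$ is an extension of their product by a cosuspension of that product. In (v), the object $\RHom_R(\kappa(\pp),X)\in\cV$ is a complex of $\kappa(\pp)$-vector spaces with non-zero $n$-th cohomology, so it has $\kappa(\pp)[-n]$ as a summand.
\end{proof}

A \EMP{definable torsion-free class} is a class $\cF\subseteq\Mod R$ closed under submodules, products, extensions and direct limits. Its \EMP{Happel--Reiten--Smal\o{} coaisle}
$$\cV_\cF=\{X\in\Der^{\geq0}\mid H^0(X)\in\cF\}$$
is a definable coaisle \cite[\S 2.1]{BH}, and $(\cV_\cF)_0=\cF$.

\section{A criterion for compact generation}\label{S:crit}
In this section $R$ is an arbitrary commutative ring.

\subsection{Finding residue fields}
As in the stable setting of \cite{H2}, residue fields are detected by a tensor nilpotence argument. Here we also have to keep track of the degree.

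\begin{prop}\label{P:residue}
Let $\cV$ be a definable coaisle and $I$ a finitely generated ideal with $\Hom(K(I)[-n],\cV)\neq0$. Then $\kappa(\pp)\in\cV_n$ for some prime $\pp\supseteq I$.
\end{prop}
\begin{proof}
After a shift, we may assume $n=0$.

\textbf{Step I.} \emph{The choice of $\pp$.} Let $J$ be a finitely generated ideal and $s\in R$. Call $(J,s)$ \emph{active} if there is $X\in\cV$ such that $H^0(X)\neq0$, $s$ acts invertibly on $X$, and $X[a^{-1}]=0$ for all $a\in J$. In that case $s\notin J$, and the pair stays active if we shrink $J$ or replace $s$ by $1$. The pair $(I,1)$ is active, as witnessed by an object of $\RHom_R(K(I),\cV)$.

If $(J,s)$ is active and $t\in R$, then $(J+tR,s)$ or $(J,st)$ is active. Indeed, for a witness $X$, both outer terms of the triangle $X'\to X\to X[t^{-1}]$ lie in $\cV$, and one of them has non-zero $H^0$.

By Zorn's lemma, choose an ideal $\pp\supseteq I$ maximal such that $(J,1)$ is active for all finitely generated $J\subseteq\pp$. We claim that $(J,s)$ is active for all such $J$ and all finite products $s$ of elements of $R\setminus\pp$. Assume this for $s$, and let $t\notin\pp$. By maximality, $(J+tR,1)$ is not active once $J\subseteq\pp$ is large enough. Then $(J+tR,s)$ is not active, so $(J,st)$ is. This proves the claim. In particular no such product lies in $\pp$, so $\pp$ is prime.

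\textbf{Step II.} Let $P$ be a free resolution of $\pp$ and $f\colon P\to R$ the induced map. Consider the pairs $\lambda=(P_\lambda,s_\lambda)$, where $P_\lambda\subseteq P$ is a subcomplex spanned by finitely many basis elements and $s_\lambda\in R\setminus\pp$. They are directed by inclusion and divisibility. Let $f_\lambda$ be the restriction of $f$ to $P_\lambda$. \emph{There are $Y_\lambda\in\cV$, on which $s_\lambda$ acts invertibly, and a non-zero map $y_\lambda\colon R\to Y_\lambda$ with $y_\lambda f_\lambda=0$.}

Let $J=(a_1,\dots,a_r)\subseteq\pp$ be the image of $f_\lambda$. Let $X$ witness that $(J,s_\lambda)$ is active, and choose a non-zero map $x\colon R\to X$. Since $X[a_i^{-1}]=0$ for all $i$, the natural map
$$\varinjlim_N\Hom_R(K(a_1^N,\dots,a_r^N),X)\to X$$
is a quasi-isomorphism. So $x$ factors through $R\to K:=K(a_1^N,\dots,a_r^N)$ for some $N$.

The chain map $f_\lambda\otimes M$ is zero for each $R/J$-module $M$, and $K$ is a finite extension of shifts of such modules. Moreover, if $X_1\to X_2\to X_3$ is a triangle with $f_\lambda^{\otimes i}\otimes X_1=0$ and $f_\lambda^{\otimes j}\otimes X_3=0$, then $f_\lambda^{\otimes(i+j)}\otimes X_2=0$. Hence $f_\lambda^{\otimes j}\otimes K=0$, and therefore $xf_\lambda^{\otimes j}=0$, for $j\gg0$. Take the largest $j\geq0$ with $xf_\lambda^{\otimes j}\neq0$. Then $Y_\lambda=\RHom_R(P_\lambda^{\otimes j},X)$ lies in $\cV$ by Lemma~\ref{L:closure}(ii), and the adjoint $y_\lambda$ of $xf_\lambda^{\otimes j}$ is as required.

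\textbf{Step III.} \emph{Passing to the limit.} The complex $Y=\varinjlim_\lambda\prod_{\mu\geq\lambda}Y_\mu$ lies in $\cV\cap\Der(R_\pp)$. The maps $y_\mu$ define a non-zero map $y\colon R\to Y$ with $yf_\lambda=0$ for all $\lambda$. We have
$$\Hom(P,Y^{++})\simeq H^0(P\otimes_RY^+)^+\simeq\varprojlim_\lambda\Hom(P_\lambda,Y^{++}).$$
So the non-zero composite $R\to Y\to Y^{++}$ annihilates $f$, and it factors through the cone $R/\pp$ of $f$. As $Y^{++}\in\cV\cap\Der(R_\pp)$, we get $\Hom(\kappa(\pp),Y^{++})\neq0$. Now apply Lemma~\ref{L:closure}(v).
\end{proof}

\subsection{The criterion}
The next theorem takes the place of \cite[Proposition 3.10]{BH}. Claims I and II of its proof follow the description of bounded below objects in \cite{H1} and \cite[\S 3]{HHZ}. Claim III deals with unbounded complexes.

\begin{thm}\label{T:crit}
A definable coaisle $\cV$ in $\Der(R)$ is compactly generated if and only if, for all $\pp\in\Spec(R)$ and $n\in\ZZ$,
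\begin{equation}\label{E:crit}
\kappa(\pp)\in\cV_n\implies\Mod R_\pp\subseteq\cV_n.
\end{equation}
\end{thm}
\begin{proof}
Suppose that $\cV=\cS^{\perp_0}$ for a set $\cS$ of compact objects, and that $\kappa(\pp)\in\cV_n$. For $S\in\cS$ we get $H^j(S\otimes_R^{\mathbf L}\kappa(\pp))=0$ for all $j\geq n$. By Nakayama's lemma $S_\pp\in\Der^{<n}$, so $\Hom(S,M[-n])=0$ for every $R_\pp$-module $M$.

Conversely, assume (\ref{E:crit}), and put
$$\cK_n=\{\pp\mid\kappa(\pp)\in\cV_n\},\qquad\cT_n=\{M\in\Mod R\mid M_\pp=0\text{ for all }\pp\in\cK_n\}.$$
Each $\cT_n$ is a hereditary torsion class, and $\cT_n\subseteq\cT_{n-1}$. Let $\cS$ consist of the complexes $K(I)[-n]$ with $I$ finitely generated and $V(I)\cap\cK_n=\emptyset$. As $\cS[1]\subseteq\cS$, the class $\cV'=\cS^{\perp_0}$ is a definable coaisle. Let $\cU'$ be its aisle. Proposition~\ref{P:residue} gives $\cV\subseteq\cV'$, and we prove the other inclusion.

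\textbf{Claim I:} \emph{If $Z\in\cU'$, then $H^n(Z)\in\cT_n$ for all $n$. The converse holds if $Z$ is bounded below.}

Let $\pp\in\cK_n$ and let $E$ be the injective envelope of $\kappa(\pp)$. For any $Z$, the group $\Hom(Z,E[-n])$ vanishes if and only if $H^n(Z)_\pp=0$. Taking $Z\in\cS$ shows that $E[-n]\in\cV'$. Taking $Z\in\cU'$ then gives the first assertion.

A bounded below complex is built from its shifted cohomologies by extensions and direct limits, and a module in $\cT_n$ is built in this way from cyclic modules in $\cT_n$. So it suffices to show that $R/J[-n]\in\cU'$ whenever $V(J)\cap\cK_n=\emptyset$. Let $I$ run through the finitely generated subideals of $J$, and put
$$B=\varinjlim_I\prod_{\pp\in V(I)\cap\cK_n}\kappa(\pp).$$
This is a von Neumann regular $R/J$-algebra lying in $\cV_n$. If $B\neq0$, then its localization at a maximal ideal is a field lying in $\cV_n$, which produces a point of $V(J)\cap\cK_n$. So $B=0$, which means that $V(I)\cap\cK_n=\emptyset$ for some $I$. Now $R/J[-n]$ is a summand of $R/J\otimes_RK(I)[-n]$, which lies in $\cU'$ by Lemma~\ref{L:closure}(ii).

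\textbf{Claim II:} \emph{Every bounded below $W\in\cV'$ lies in $\cV$.}

Let $E$ be a minimal injective resolution of $W$. We show by induction on $n$ that $\Hom_R(\cT_n,E^n)=0$, which is trivial for $n\ll0$. If it fails for $n$, then by minimality there is a non-zero $M\in\cT_n$ inside the cocycles of $E^n$. By induction $\Hom_R(M,E^{n-1})=0$, so the map $M[-n]\to E$ is not null-homotopic. This contradicts $M[-n]\in\cU'$.

Therefore the map $E^n\to\prod_{\pp\in\cK_n}(E^n)_\pp$ is injective, and so it splits. By (\ref{E:crit}) we get $E^n\in\cV_n$, and Lemma~\ref{L:closure}(iv) applies.

\textbf{Claim III:} \emph{Every map $g\colon Q\to X$, with $Q$ compact and $X\in\cV'$, factors through an object of $\cV$.}

The map $g$ factors through a brutal truncation $Y=\sigma^{\geq m}X$. Take a triangle $Z\to Y\to W\to Z[1]$ with $Z\in\cU'$ and $W\in\cV'$. The map $Z\to Y$ factors through the soft truncation $\tau^{\geq m}Z$, which lies in $\cU'$ by Claim I. Since $Z\to Y$ is a $\cU'$-coreflection, $Z$ is a summand of $\tau^{\geq m}Z$. Hence $Z$ and $W$ are bounded below, and $W\in\cV$ by Claim II. Finally, $Y\to X$ factors through $W$ because $\Hom(Z,X)=0$.

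Let $\Phi$ be a set of maps defining $\cV$. Claim III shows that $\Hom(f,X)=0$ for all $f\in\Phi$ and $X\in\cV'$. Thus $\cV'\subseteq\cV$.
\end{proof}

\section{Rings of finite weak global dimension}\label{S:finite}
\subsection{Locally finitely generated primes}
We say that $R$ satisfies \EMP{(FG)} if $\pp R_\pp$ is finitely generated for each $\pp\in\Spec(R)$. This property passes to quotients and localizations. It does not force $\Spec(R)$ to be noetherian, but it provides a substitute for noetherian induction. For ideals $I$ and $J$, write $I\prec J$ if $I\subseteq J$ and $J$ is contained in no prime minimal over $I$.

\begin{lem}\label{L:induction}
Let $R$ satisfy \textup{(FG)}.
\begin{enumerate}
\item[(i)] There is no infinite chain $I_0\prec I_1\prec\cdots$ of proper ideals.
\item[(ii)] Every non-zero module contains a copy of $R/I$ for some proper radical ideal $I$.
\end{enumerate}
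\end{lem}
\begin{proof}
Let $I_0\subseteq I_1\subseteq\cdots$ be any chain of proper ideals, and let $\qq$ be a prime minimal over its union. Since $\qq R_\qq$ is finitely generated, there are $n$ and $N$ with
\begin{equation}\label{E:power}
\qq^NR_\qq\subseteq I_nR_\qq.
\end{equation}
Then $\qq$ is minimal over $I_n$ and contains $I_{n+1}$. This proves (i).

Suppose that $M$ violates (ii), and pick $0\neq x_0\in M$. Given $x_j\neq0$, put $I_j=\Ann_R(x_j)$, choose $a_j\in\sqrt{I_j}\setminus I_j$, and set $x_{j+1}=a_jx_j$. Take $\qq$, $n$ and $N$ as above for this chain. All the $a_j$ lie in $\qq$, so (\ref{E:power}) shows that $x_{n+N}$ vanishes in $M_\qq$. This contradicts $I_{n+N}\subseteq\qq$.
\end{proof}

The next lemma uses Olivier's absolutely flat hull \cite{Ol}. We spell out the construction.

\begin{lem}\label{L:hull}
Let $R$ be reduced. There is a von Neumann regular ring $B$ with $R\subseteq B\subseteq\prod_{\pp\in\Spec(R)}\kappa(\pp)$ such that $(B/R)_\qq=0$ for all minimal primes $\qq$.
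\end{lem}
\begin{proof}
Let $B$ be the ring of families $b=(b_\pp)$ with the following property: each prime lies in a set $V(I)\cap D(s)$, with $I$ finitely generated, on which $b$ is given by a single fraction $r/s$. Let $b^*$ be obtained by inverting the non-zero entries of $b$. It is zero on $V(I+rR)\cap D(s)$ and equals $s^2/(rs)$ on $V(I)\cap D(rs)$. So $b^*\in B$, and $B$ is von Neumann regular.

Let $\qq\in V(I)\cap D(s)$ be a minimal prime. As $R_\qq$ is a field, $tI=0$ for some $t\notin\qq$. Then $D(st)\subseteq V(I)\cap D(s)$, so $s^2tb=str\in R$.
\end{proof}

\begin{prop}\label{P:generate}
Let $(R,\mm,k)$ be a local ring satisfying \textup{(FG)}. Let $\cC\subseteq\Mod R$ contain $k$ and be closed under products, direct limits, pure submodules, extensions and kernels of epimorphisms. Then $\cC=\Mod R$.
\end{prop}
\begin{proof}
The class $\cC$ is also closed under coproducts, localizations and transfinite extensions. Call an ideal $I$ \emph{bad} if $\Mod R/I\not\subseteq\cC$, and suppose that a bad ideal exists. By Lemma~\ref{L:induction}(i), there is a bad $I$ such that no $J\succ I$ is bad. By Lemma~\ref{L:induction}(ii), each $R/I$-module is a transfinite extension of modules $R/I'$ with $I'\supseteq I$ radical. So $R/I'\notin\cC$ for one such $I'$. Note that $J\succ I'$ implies $J\succ I$.

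Replacing $R$ by $R/I'$, we may assume that $R$ is reduced, that $R\notin\cC$, and that $\Mod R/J\subseteq\cC$ whenever $J$ lies in no minimal prime. Filtering by cyclic modules, we obtain
\begin{equation}\label{E:torsion}
M_\qq=0\text{ for all minimal primes }\qq\implies M\in\cC.
\end{equation}

We claim that $\kappa(\pp)\in\cC$ for all primes $\pp$. This is clear if $\pp=\mm$, and it follows from (\ref{E:torsion}) if $\pp$ is not minimal. In the remaining case, $\Pi=\prod_{a\in\mm\setminus\pp}R/(\pp+aR)$ lies in $\cC$ by (\ref{E:torsion}). The map $R/\pp\to\Pi$ is injective, because $b\notin\pp+b^2R$ for $b\in\mm\setminus\pp$. So $\Pi_\pp\in\cC$ is a non-zero $\kappa(\pp)$-vector space, and the claim follows.

Let $B$ be as in Lemma~\ref{L:hull}. The inclusion $B\subseteq\prod_\pp\kappa(\pp)$ is pure over the von Neumann regular ring $B$, and hence over $R$. So $B\in\cC$. Also $B/R\in\cC$ by (\ref{E:torsion}). Therefore $R=\Ker(B\to B/R)\in\cC$, a contradiction.
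\end{proof}

\begin{thm}\label{T:fg}
Every commutative ring satisfying \textup{(FG)} satisfies \textup{(STC)}.
\end{thm}
\begin{proof}
Let $\cV$ be a definable coaisle with $\kappa(\pp)\in\cV_n$. By Lemma~\ref{L:closure}(iii), Proposition~\ref{P:generate} applies to the ring $R_\pp$ and the class $\cV_n\cap\Mod R_\pp$. So (\ref{E:crit}) holds, and Theorem~\ref{T:crit} applies.
\end{proof}

\begin{example}
Let $R$ satisfy (FG) and let $S$ be an $R$-algebra with noetherian fibres $S\otimes_R\kappa(\pp)$. If $\qq\in\Spec(S)$ lies over $\pp$, then both $\pp S_\qq$ and $\qq S_\qq/\pp S_\qq$ are finitely generated. So $S$ satisfies (FG). In particular, (STC) holds for every algebra essentially of finite type over a ring satisfying the conditions of Theorem~\ref{T:A}.
\end{example}

\subsection{The converse}
The obstruction to (TC) is Keller's idempotent ideal \cite{Ke}, applied to Koszul cohomology. See \cite{HeS} and \cite{H2} for related uses of idempotent ideals.

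\begin{lem}\label{L:obstruction}
Suppose that $\edim R_\pp<\infty$ and that $\pp R_\pp$ is not finitely generated. Then there are a stable definable coaisle $\cD$ and a definable torsion-free class $\cF$ such that neither $\cD$ nor $\cV_\cF$ is compactly generated.
\end{lem}
\begin{proof}
Choose a finitely generated ideal $I\subseteq\pp$ with $\pp R_\pp=(I+\pp^2)R_\pp$. By assumption, $\pp$ does not annihilate $R_\pp/IR_\pp$.

Let $\cD$ consist of the $X\in\Der(R_\pp)$ such that $\pp$ annihilates the cohomology of $\RHom_R(K(I),X)$. It is defined by all shifts of the identities of $K(sR)$, for $s\notin\pp$, and of the maps $a\cdot\mathrm{id}_{K(I)}$, for $a\in\pp$. If $X$ is an extension of two objects of $\cD$, then the cohomology of $\RHom_R(K(I),X)$ consists of $R_\pp$-modules killed by $\pp^2$ and by $I$, and hence by $\pp$. So $\cD$ is a stable definable coaisle. It contains $\kappa(\pp)$. It does not contain $R_\pp$, since the top cohomology of $\RHom_R(K(I),R_\pp)$ is $R_\pp/IR_\pp$.

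Let $\cF$ consist of the modules $M$ such that $M\to M_\pp$ is injective and every element of $M$ killed by $I$ is killed by $\pp$. This class is closed under submodules, products and direct limits. In an extension of two of its members, an element killed by $I$ is killed by $I+\pp^2$, and hence by $\pp$. So $\cF$ is a definable torsion-free class. It contains $\kappa(\pp)$ but not $R_\pp/IR_\pp$.

Thus both $\cD$ and $\cV_\cF$ violate (\ref{E:crit}).
\end{proof}

For noetherian rings the next lemma is a classical inequality of Serre. The proof below does not need minimal resolutions.

\begin{lem}\label{L:serre}
Let $(R,\mm,k)$ be a local ring and $r\in\NN$ with $r\leq\edim R$. Then $\Tor_r^R(k,k)\neq0$. In particular, if $R$ has finite weak global dimension, then $\edim R<\infty$.
\end{lem}
\begin{proof}
Choose $x_1,\dots,x_r\in\mm$ and $R$-linear maps $\lambda_i\colon\mm\to k$ with $\lambda_i(x_j)=\delta_{ij}$. Let $\varepsilon_i\in\Ext^1_R(k,k)$ be the class of the sequence $0\to k\to R/\Ker\lambda_i\to k\to0$, and let $K=K(x_1,\dots,x_r)$.

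Up to signs, $\Hom_R(K,M)$ is $\bigwedge(e_1,\dots,e_r)\otimes M$ with differential $\sum_jx_je_j\wedge-$. So $\bigoplus_j\Hom(K,k[j])$ is the exterior algebra over $k$ on $e_1,\dots,e_r$. The connecting map induced by $\varepsilon_i$ is $\pm\sum_j\lambda_i(x_j)e_j\wedge-=\pm e_i\wedge-$. Hence the product $\varepsilon_1\cdots\varepsilon_r$ is non-zero in $\Ext_R^r(k,k)\simeq\Hom_k(\Tor_r^R(k,k),k)$.
\end{proof}

\begin{thm}\label{T:main}
Let $R$ be a commutative ring with $\edim R_\pp<\infty$ for all primes $\pp$. Then conditions \textup{(i)--(iv)} of Theorem~\ref{T:B} are equivalent. This applies whenever each $R_\pp$ has finite weak global dimension.
\end{thm}
\begin{proof}
The implication (iii)$\Rightarrow$(ii) is Theorem~\ref{T:fg}, and (ii) clearly implies (i) and (iv). Each of (i) and (iv) implies (iii) by Lemma~\ref{L:obstruction}. The last sentence follows from Lemma~\ref{L:serre}.
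\end{proof}

\section{Stable versus non-stable Telescope Conjecture}\label{S:example}
\subsection{Deep pairs}
We first describe a weak form of idempotency which is enough to refute (STC).

\begin{definition}
A \EMP{pair} over a local ring $(R,\mm)$ consists of two finite matrices $(d,x)$ with entries in $\mm$ and the same number of rows. A \EMP{refinement} of $(d,x)$ consists of pairs $(d,\varphi)$ and $(d',x')$, together with matrices $\psi$ and $h$ over $\mm$, such that
\begin{equation}\label{E:refine}
\varphi d'=d\psi\qquad\text{and}\qquad\varphi x'=x+dh.
\end{equation}
A set $\cP$ of pairs is \EMP{self-refining} if each of its members has a refinement whose two pairs lie in $\cP$. A pair is \EMP{deep} if it belongs to some self-refining set.
\end{definition}

\begin{lem}\label{L:deep}
Let $(R,\mm,k)$ be a local ring with a deep pair $(d_0,x_0)$ such that some column of $x_0$ is not in the image of $d_0$. Then there is a definable torsion-free class $\cF\neq\Mod R$ containing $k$. The coaisle $\cV_\cF$ is not compactly generated.
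\end{lem}
\begin{proof}
Let $\cP$ be a self-refining set containing $(d_0,x_0)$. Let $\cF$ be the class of modules $M$ such that
$$md=0\implies mx=0$$
for all $(d,x)\in\cP$ and all row vectors $m$ over $M$ of the right length. It contains $k$ and is closed under submodules, products and direct limits. The row of standard generators of $\Coker(d_0)$ shows that $\Coker(d_0)\notin\cF$.

Let $M'\subseteq M$ with $M',M/M'\in\cF$. Suppose that $(d,x)\in\cP$ and $md=0$, and choose a refinement in $\cP$. Since $M/M'\in\cF$, the row $m\varphi$ has entries in $M'$. We have $m\varphi d'=md\psi=0$, so $m\varphi x'=0$ because $M'\in\cF$. Hence $mx=m\varphi x'-mdh=0$, and $M\in\cF$. The last assertion follows from Theorem~\ref{T:crit}.
\end{proof}

\begin{lem}\label{L:operations}
\begin{enumerate}
\item[(i)] Local homomorphisms preserve deep pairs, and finite block diagonal sums of deep pairs are deep.
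\item[(ii)] Let $(d,x)$ be deep. Let $d_1$ be a matrix over $\mm$, and let $b,c,e$ be matrices over $R$ of suitable sizes with $cd=d_1e$. Then $(d_1,cxb)$ is deep.
\end{enumerate}
In particular, a deep pair stays deep after padding with zero rows and columns.
\end{lem}
\begin{proof}
Part (i) is clear. For (ii), the set of all pairs obtained in this way from deep pairs is self-refining. Indeed, (\ref{E:refine}) gives $(c\varphi)d'=d_1(e\psi)$ and $(c\varphi)(x'b)=cxb+d_1(ehb)$.
\end{proof}

\subsection{An affine bundle over the projective line}
We want a ring with non-trivial deep pairs which has a coresolution by modules built from the residue field. The basic piece is the ring $G$ of functions on an affine bundle over $\mathbb{P}^1$. It satisfies relations of the shape (\ref{E:refine}), while the two charts of the bundle are polynomial rings.

Let $B$ be a ring and let $g_0,\dots,g_r\in B$ with $g_0=0$. In the ring $B_\circ=B[z^{\pm1},\xi_0,\dots,\xi_r]$, put $\eta_j=z^2\xi_j+zg_j$ and
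$$B_+=B[z,\xi_0,\dots,\xi_r],\qquad B_-=B[z^{-1},\eta_0,\dots,\eta_r],\qquad G=B_+\cap B_-.$$
Both $B_+$ and $B_-$ are polynomial rings over $B$ in the displayed generators.

\begin{lem}\label{L:bundle}
\begin{enumerate}
\item[(i)] The sequence of $B$-modules $0\to G\to B_+\oplus B_-\to B_\circ\to0$ is split exact. In particular, $G$ is projective over $B$.
\item[(ii)] The ring $G$ contains $z\xi_0$ and all $\xi_j$ and $\eta_j$, and $(z\xi_0)g_j=\xi_0\eta_j-\eta_0\xi_j$.
\item[(iii)] Let $\rho\colon B\to E$ be a ring homomorphism killing all $g_j$, and let $e\in E$ satisfy $e^2=0$. For $p\in G$, let $p_0,p_1\in B$ be the coefficients of the monomials $1$ and $z\xi_0$ in $p\in B_+$. Then $p\mapsto\rho(p_0)+\rho(p_1)e$ is a ring homomorphism $G\to E$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) As $B_\circ$ is free, it suffices to show that each monomial $z^i\xi^\mu$ lies in $B_++B_-$. If $i\geq0$, it lies in $B_+$. If $i<0$, it differs from $z^{i-2|\mu|}\eta^\mu\in B_-$ by terms of smaller degree in the $\xi_j$, and we conclude by induction on $|\mu|$.

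(ii) We have $z\xi_0=z^{-1}\eta_0$ and $\xi_j=z^{-2}\eta_j-z^{-1}g_j$. The identity follows by expanding $\eta_j$ and $\eta_0$.

(iii) Applying $\rho$ to the coefficients maps $G$ into
$$E[z,\xi_0,\dots,\xi_r]\cap E[z^{-1},z^2\xi_0,\dots,z^2\xi_r].$$
This ring has the $E$-basis $\{z^i\xi^\mu\mid0\leq i\leq2|\mu|\}$, and $1$ is the only basis element with $\mu=0$. So the $E$-linear map which sends $1$ to $1$, $z\xi_0$ to $e$, and the other basis elements to zero is multiplicative.
\end{proof}

\subsection{The construction}
Fix a field $k$. Let $T$ be the set of non-empty finite words in the alphabet $\NN$. For $t\in T$ and $n\in\NN$, we write $tn$ for the word $t$ followed by the letter $n$. Let $W(t,n)$ be the set of words beginning with $tm$ for some $m\geq n$. Then
\begin{equation}\label{E:words}
W(t,n)=W(t,n+1)\sqcup\{tn\}\sqcup W(tn,0).
\end{equation}
We use one projective line for each $t\in T$. Consider the Laurent polynomial ring
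$$\Omega=k[z_t^{\pm1},\,f_t,\,y_{t,n},\,\xi_{t,n,i}\mid t\in T,\ n\in\NN,\ i=1,2,3]$$
and its elements $a_t=z_tf_t$, $f'_t=z_t^2f_t$, and
\begin{gather*}
g_{t,n,1}=y_{t,n+1}\,a_{tn}\,y_{tn,0}-y_{t,n},\qquad g_{t,n,2}=y_{t,n+1}f_{tn},\qquad g_{t,n,3}=y_{t,n+1}f'_{tn},\\
\eta_{t,n,i}=z_t^2\xi_{t,n,i}+z_tg_{t,n,i}.
\end{gather*}
We grade $\Omega$ by the monoid of all functions $T\to\NN$. Writing $\mathbf 1_U$ for the characteristic function of $U\subseteq T$, we set
$$\deg z_t=0,\quad\deg f_t=\mathbf 1_{\{t\}},\quad\deg y_{t,n}=\mathbf 1_{W(t,n)},\quad\deg\xi_{t,n,i}=\deg g_{t,n,i}.$$
Here $g_{t,n,1}$ is homogeneous by (\ref{E:words}). All variables other than the $z_t$ have non-zero degree.

Let $F\subseteq T$ be finite and $c\in\{+,-,\circ\}^F$. Let $\Omega_c\subseteq\Omega$ be the graded subalgebra generated by all the variables $y_{s,n}$ together with the following elements, for each $t\in F$:
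\begin{itemize}
\item $z_t$, $f_t$, and the $\xi_{t,n,i}$ with $tn\in F$, if $c_t=+$,
\item $z_t^{-1}$, $f'_t$, and the $\eta_{t,n,i}$ with $tn\in F$, if $c_t=-$,
\item both of these lists, if $c_t=\circ$.
\end{itemize}
Put $A_F=\bigcap_c\Omega_c$. Let $\check C_F$ be the associated \v{C}ech complex. Its term $\check C_F^j$ is the product of those $\Omega_c$ for which exactly $j$ entries of $c$ equal $\circ$. After fixing a total order on $T$, the component of the differential which changes $c_t=\pm$ to $\circ$ is the inclusion multiplied by $\pm(-1)^{|\{s<t\,\mid\, c_s=\circ\}|}$. Thus $H^0(\check C_F)=A_F$.

Finally, let $E$ be the graded $k$-algebra with basis $(e_U)_{U\subseteq T}$, where $\deg e_U=\mathbf 1_U$. The product $e_Ue_{U'}$ is $e_{U\cup U'}$ if $U\cap U'=\emptyset$, and zero otherwise.

\begin{lem}\label{L:finite}
For every finite $F\subseteq T$ the following hold.
\begin{enumerate}
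\item[(i)] For $c\in\{+,-\}^F$, the listed generators of $\Omega_c$ are algebraically independent.
\item[(ii)] $H^j(\check C_F)=0$ for $j>0$.
\item[(iii)] $A_F$ contains all $y_{s,n}$. It contains $f_t,a_t,f'_t$ for $t\in F$, and $\xi_{t,n,i},\eta_{t,n,i}$ for $t,tn\in F$.
\item[(iv)] There is a graded homomorphism $\rho_F\colon A_F\to E$ with $\rho_F(y_{s,n})=e_{W(s,n)}$ for all $s,n$, and with $\rho_F(a_t)=e_{\{t\}}$ and $\rho_F(f_t)=\rho_F(f'_t)=0$ for $t\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $|F|$. For $F=\emptyset$, the complex $\check C_F$ is the polynomial ring in the $y_{s,n}$, and everything is clear.

Otherwise, choose $t\in F$ of minimal length, and put $F'=F\setminus\{t\}$ and $B=A_{F'}$. The word $t$ is not of the form $sn$ with $s\in F$. So the generators attached to any $s\in F'$ are the same for $F$ and for $F'$, and they involve none of the variables $z_t,f_t,\xi_{t,n,i}$. By (iii) for $F'$, the elements $g_{t,n,i}$ with $tn\in F$ lie in $B$. We apply Lemma~\ref{L:bundle} to these elements, with $z=z_t$, $\xi_0=f_t$, and the $\xi_{t,n,i}$ as the remaining variables.

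If $c'$ is the restriction of $c$ to $F'$, then $\Omega_c\simeq\Omega_{c'}\otimes_BB_{c_t}$. This gives (i), and also
$$\check C_F\simeq\check C_{F'}\otimes_B(B_+\oplus B_-\to B_\circ).$$
The second factor is homotopy equivalent to the projective module $G$. Hence (ii) holds and $A_F=G$. Now (iii) follows from Lemma~\ref{L:bundle}(ii).

By (\ref{E:words}), the map $\rho_{F'}$ kills the $g_{t,n,i}$ with $tn\in F$. So Lemma~\ref{L:bundle}(iii), with $e=e_{\{t\}}$, provides $\rho_F$. It is graded because $\deg a_t=\deg e_{\{t\}}$.
\end{proof}

For $F\subseteq\widetilde F$ there is a chain map $\check C_F\to\check C_{\widetilde F}$. It embeds $\Omega_c$ diagonally into the product of those $\Omega_{\tilde c}$ for which $\tilde c$ extends $c$ with entries in $\{+,-\}$. On $H^0$ it is the inclusion $A_F\subseteq A_{\widetilde F}$.

For a graded vector space $Q$, let $\overline Q$ be its quotient by all homogeneous components whose degree takes some value $\geq2$. This operation is exact, and it sends graded algebras to quotient algebras. We define
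$$A=\varinjlim_F\overline{A_F},\qquad\check C=\varinjlim_F\overline{\check C_F},$$
and we keep the same names for the images of elements in $A$. The degree zero part of $A$ is $k$, and homogeneous elements of non-zero degree square to zero. So $A$ is a local ring with residue field $k$, and its maximal ideal $\mm_A$ is nil.

\subsection{Properties of the ring}
\begin{prop}\label{P:inV}
Every definable coaisle $\cV$ in $\Der(A)$ which contains $k$ contains $A$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:finite}(ii), $\check C$ is a complex of $A$-modules in degrees $\geq0$ which is quasi-isomorphic to $A$. Consider the $A$-algebra $S=\check C^0$. Let $c^+$ be obtained from $c$ by replacing each $\circ$ with $+$. The ring $\check C^0_F$ acts on $\Omega_c$ through its projection to $\Omega_{c^+}\subseteq\Omega_c$. These actions extend the action of $A_F$ and are compatible with the transition maps. So each $A$-module $\check C^j$ is the restriction of an $S$-module. By Lemma~\ref{L:closure}(iii) and (iv), it suffices to show that every finitely presented $S$-module $M$ lies in $\cV_0$.

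By Lemma~\ref{L:finite}(i), $\check C_F^0$ is a polynomial ring over $O_F=\bigotimes_{t\in F}(k[z_t]\times k[z_t^{-1}])$. Its variables are the $y_{s,n}$, the elements with components $f_t$ or $f'_t$ according to the sign of $c_t$, and the elements with components $\xi_{t,n,i}$ or $\eta_{t,n,i}$ according to the sign of $c_t$. The transition maps send variables to variables. Hence
$$S=O[\zeta_1,\zeta_2,\dots]/\mathfrak a,$$
where $O=\varinjlim O_F$ is reduced and $\mathfrak a$ is generated by non-constant monomials, among them all $\zeta_i^2$. Let $S_l$ be the subring generated by $O$ and $\zeta_1,\dots,\zeta_l$, and let $J_l=(\zeta_i\mid i>l)$. Then $S=S_l\oplus J_l$.

Since $\mm_A$ is nil and $O$ is reduced, we have $\mm_AS\subseteq J_0$, and so $\mm_A^{l+1}S\subseteq J_l$. Therefore $M/J_lM$ is a finite extension of $A$-modules killed by $\mm_A$, and it lies in $\cV_0$.

Next we show that $\bigcap_lJ_lM=0$. Given $x\in M$, choose $l$ such that a presentation of $M$ and a representative of $x$ are defined over $S_l$. Then $M=M_l\otimes_{S_l}S$ and $x=x_l\otimes1$ for an $S_l$-module $M_l$. The image of $x$ in $M/J_lM\simeq M_l$ is $x_l$, so $x\in J_lM$ forces $x=0$.

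The same applies to $N\otimes_SM$ for every finitely presented $S$-module $N$. As $N\otimes_S-$ commutes with products, $M\to\prod_lM/J_lM$ is a pure monomorphism over $S$, and hence over $A$. Thus $M\in\cV_0$.
\end{proof}

\begin{prop}\label{P:pairs}
Let $d_t$ be the row $(f_t\ \ f'_t)$ and let $x_t=a_ty_{t,0}$. Each pair $(d_t,x_t)$ is deep over $A$. For the one-letter words $1,\dots,N$ we have
$$x_1x_2\cdots x_N\notin(f_1,f'_1,\dots,f_N,f'_N)A.$$
\end{prop}
\begin{proof}
We show that the pairs $(d_t,a_ty_{t,n})$, for $t\in T$ and $n\in\NN$, form a self-refining set. Let $v_i$ be the column with entries $\eta_{t,n,i}$ and $-\xi_{t,n,i}$, which lie in $\mm_A$. By Lemma~\ref{L:bundle}(ii), we have $a_tg_{t,n,i}=d_tv_i$. For $\varphi=a_ty_{t,n+1}$, this says that
$$\varphi\,d_{tn}=d_t\,(v_2\ \ v_3),\qquad\varphi\,x_{tn}=a_ty_{t,n}+d_tv_1.$$
So $(d_t,a_ty_{t,n+1})$ and $(d_{tn},x_{tn})$ give a refinement of $(d_t,a_ty_{t,n})$.

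If $x_1\cdots x_N$ lay in the given ideal, the same would hold in some $\overline{A_F}$ with $1,\dots,N\in F$. The graded map $\rho_F$ factors through $\overline{A_F}$ and kills that ideal. But $\rho_F(x_i)=e_{U_i}$, where $U_i$ is the set of words with first letter $i$. These sets are disjoint, so $\rho_F(x_1\cdots x_N)\neq0$.
\end{proof}

\begin{thm}\label{T:ex1}
The only stable definable coaisles in $\Der(A)$ are $0$ and $\Der(A)$. There is a definable torsion-free class $\cF$ in $\Mod A$ such that $\cV_\cF$ is not compactly generated. So $A$ satisfies \textup{(TC)} but not \textup{(STC)}.
\end{thm}
\begin{proof}
Since $\Spec(A)=\{\mm_A\}$, a non-zero stable definable coaisle contains $k$, by Proposition~\ref{P:residue} with $I=0$. It then contains $A$ by Proposition~\ref{P:inV}. Being a localizing subcategory, it equals $\Der(A)$. The class $\cF$ is provided by Lemma~\ref{L:deep} and Proposition~\ref{P:pairs} with $N=1$.
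\end{proof}

\begin{remark}
Proposition~\ref{P:inV}, applied to $\cV_\cF$, gives $A\in\cF$. So $\cF$ is a $1$-cotilting class, see \cite[\S 2.2]{BH}. Thus (TC) does not even imply compact generation of the t-structures induced by $1$-cotilting modules.
\end{remark}

\section{A coherent example}\label{S:coherent}
In this section $k$ has characteristic zero. By a \EMP{finite local algebra} we mean a finite dimensional local $k$-algebra with residue field $k$. A \EMP{thickening of $A$} is a $k$-algebra $C$ with a nilpotent ideal $\nn$ such that $C/\nn\simeq A$. Such a ring is local, and its maximal ideal is nil. The coherent ring will be a pure subring of a product of thickenings.

\begin{lem}\label{L:thickening}
Every finite local algebra $(B,\bb)$ embeds in a thickening $C$ of $A$ in such a way that every pair over $B$ becomes deep over $C$.
\end{lem}
\begin{proof}
Choose $N\geq1$ with $\bb^{N+1}=0$. With the notation of Proposition~\ref{P:pairs}, put
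$$A'=A[\tau_1,\dots,\tau_N]/(\tau_i^2,\ \tau_if_i,\ \tau_if'_i\mid1\leq i\leq N),\qquad u=\sum_{i=1}^N\tau_ix_i.$$
Apply Lemma~\ref{L:operations}(ii) to the block sum of the pairs $(d_i,x_i)$, taking for $c$ the row $(\tau_1\ \cdots\ \tau_N)$ and for $b$ a column of ones. It shows that $(0,u)$ is deep over $A'$.

We have $u^{N+1}=0$. On the other hand, $u^N=N!\,x_1\cdots x_N\,\tau_1\cdots\tau_N$ is non-zero by Proposition~\ref{P:pairs}. So $\theta\mapsto u$ embeds $\Lambda=k[\theta]/(\theta^{N+1})$ in $A'$. As $\Lambda$ is self-injective, this embedding splits as a map of $\Lambda$-modules.

Consider the extended Rees algebra $B[\theta,\bb\theta^{-1}]\subseteq B[\theta^{\pm1}]$, graded by powers of $\theta$. Let $B'$ be its quotient by the ideal $(\theta^{N+1})$. This is a finite local algebra over $\Lambda$. The degree zero part of $(\theta^{N+1})$ is $\bb^{N+1}=0$, so $B\subseteq B'$. Also $\bb\subseteq\theta B'$.

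Put $C=B'\otimes_\Lambda A'$. The splitting above shows that $B'\subseteq C$. The maximal ideal of $B'$ and the $\tau_i$ generate a nilpotent ideal of $C$ with quotient $A$. Finally, let $(d,x)$ be a pair over $B$. Then $x=ub$ for some matrix $b$ over $C$. The pair $(0,u\cdot\mathrm{Id})$ is deep over $C$ by Lemma~\ref{L:operations}(i). Hence so is $(d,x)$, by Lemma~\ref{L:operations}(ii) with $c=\mathrm{Id}$ and $e=0$.
\end{proof}

\begin{lem}\label{L:step}
Let $B$ be a finite local algebra which is a complete intersection. Let $B\to C_i$, for $0\leq i\leq n$, be homomorphisms to thickenings of $A$, and let $(d,x)$ be a pair over $B$ which becomes deep over each $C_i$. Then there are
\begin{itemize}
\item a finite local complete intersection $B'\supseteq B$ which is free over $B$,
\item extensions $B'\to C_i$ of the given homomorphisms,
\item a refinement of $(d,x)$ over $B'$ whose two pairs become deep over each $C_i$.
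\end{itemize}
\end{lem}
\begin{proof}
Over each $C_i$, choose a refinement $\varphi_i,d'_i,x'_i,\psi_i,h_i$ of the image of $(d,x)$ whose two pairs are deep. After padding with zeros, we may assume that the sizes of these matrices do not depend on $i$. Let $\Phi,D,X,\Psi,H$ be matrices of indeterminates of these sizes. Let $Q$ be the polynomial ring over $B$ in their entries, modulo the $M$-th powers of these entries. The maximal ideals of the $C_i$ are nil. So for $M$ large enough, the chosen refinements define homomorphisms $Q\to C_i$. These kill the entries $\gamma_{uv}$ of the matrix
$$\Phi\,(D\ \ X)-(d\Psi\ \ \ x+dH).$$

Put $B'=Q[\omega_{uv}]/(\omega_{uv}^2+\gamma_{uv})$, with one new variable and one relation for each entry. This ring arises from $B$ by successively adjoining nilpotent roots of monic polynomials. It is therefore a finite local complete intersection, free over $B$. Extend $Q\to C_i$ to $B'$ by $\omega_{uv}\mapsto0$.

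For each $(u,v)$, append to $\Phi$ a column whose only non-zero entry is $\omega_{uv}$ in row $u$. Append to $(D\ \ X)$ a corresponding row whose only non-zero entry is $\omega_{uv}$ in column $v$. Call the results $\varphi$ and $(d'\ \ x')$. Then
$$\varphi\,(d'\ \ x')=\Phi\,(D\ \ X)+(\omega_{uv}^2)_{u,v}=(d\Psi\ \ \ x+dH),$$
which is (\ref{E:refine}). The images of $(d,\varphi)$ and $(d',x')$ over $C_i$ are zero paddings of $(d,\varphi_i)$ and $(d'_i,x'_i)$, so they are deep.
\end{proof}

\begin{thm}\label{T:ex2}
Let $k$ be a field of characteristic zero. There is a chain $R_0\subseteq R_1\subseteq\cdots$ of finite local complete intersections, each free over the previous one, whose union $R$ has the following properties:
\begin{enumerate}
\item[(i)] $R$ is a coherent local ring of Krull dimension zero,
\item[(ii)] $\cV_\cF$ is not compactly generated for some definable torsion-free class $\cF$ in $\Mod R$,
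\item[(iii)] the only stable definable coaisles in $\Der(R)$ are $0$ and $\Der(R)$.
\end{enumerate}
\end{thm}
\begin{proof}
We construct inductively the rings $R_n$, finite sets $\cP_0\subseteq\cP_1\subseteq\cdots$ with $\cP_n$ consisting of pairs over $R_n$, thickenings $C_n$ of $A$, and compatible homomorphisms $R_n\to C_i$ for $i\leq n$. We require that $R_n\to C_n$ is injective and that all members of $\cP_n$ become deep over $C_0,\dots,C_n$.

Start with $R_0=k[\epsilon]/(\epsilon^2)$ and $\cP_0=\{(0,\epsilon)\}$, and take $C_0$ from Lemma~\ref{L:thickening}. List the pairs in the order in which they are created. At stage $n$, apply Lemma~\ref{L:step} to the first pair of $\cP_n$ not yet treated. This gives $R_{n+1}$, its maps to $C_0,\dots,C_n$, and two pairs, which we add to $\cP_n$ to form $\cP_{n+1}$. Then take $R_{n+1}\subseteq C_{n+1}$ from Lemma~\ref{L:thickening}. In the limit we obtain homomorphisms $R\to C_i$ for all $i$.

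(i) The ring $R$ is local, and its maximal ideal is nil. Each finitely generated ideal of $R$ is extended from some noetherian $R_n$, over which $R$ is flat. So it is finitely presented.

(ii) Every pair is eventually treated, so $\bigcup_n\cP_n$ is self-refining over $R$. It contains $(0,\epsilon)$, and $\epsilon\neq0$ in $R$. Now apply Lemma~\ref{L:deep}.

(iii) Let $\cD\neq0$ be a stable definable coaisle, defined by a set of maps $\Phi$. It contains $k$ by Proposition~\ref{P:residue}. Fix $i$, and consider the complexes of $A$-modules whose restriction along $R\to C_i\to A$ lies in $\cD$. They form a stable definable coaisle in $\Der(A)$, defined by the maps $f\otimes_R^{\mathbf L}A$ for $f\in\Phi$. It contains $k$, so it equals $\Der(A)$ by Theorem~\ref{T:ex1}. As $C_i$ is a finite extension of $A$-modules, we get $C_i\in\cD$. Hence $\prod_iC_i\in\cD$.

It remains to see that $R\to\prod_iC_i$ is a pure monomorphism. A finite system of linear equations with coefficients and constants in $R$ is defined over some $R_n$. If it is solvable in $\prod_iC_i$, then it is solvable in $C_n$. The ring $R_n$ is self-injective, so $R_n\subseteq C_n$ splits over $R_n$, and the system is solvable in $R_n$. Therefore $R\in\cD$ by Lemma~\ref{L:closure}(iii), and $\cD=\Der(R)$.
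\end{proof}

\begin{remark}
By Theorem~\ref{T:main}, the rings $A$ and $R$ have infinite embedding dimension and infinite weak global dimension. For such rings, Theorem~\ref{T:crit} still characterizes (STC), but we do not have a criterion in terms of ideals alone. Characteristic zero was used only to get $N!\neq0$ in Lemma~\ref{L:thickening}. We do not know whether a coherent example exists in positive characteristic.
\end{remark}

\end{document}
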